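\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DN}{\mathcal{D}^{\aleph}}
\newcommand{\Zt}{\mathsf{Z}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\brk}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
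\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\oq}{oqdim}
\DeclareMathOperator{\FP}{FPdim}
\newcommand{\tev}{\widetilde{\ev}}
\newcommand{\tcoev}{\widetilde{\coev}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Frobenius--Perron dimensions and ground states of non-semisimple Levin--Wen models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every relative Hermitian-premodular category over $\C$ yields a relative Hermitian-spherical category and a pseudo-Hermitian Levin--Wen model. This removes the extra hypotheses from a construction of Geer, Lauda, Patureau-Mirand and Sussan. The main step is a Frobenius--Perron theorem for generically semisimple categories. We also prove their conjecture on perturbative modules over quantum $\mathfrak{sl}(m|n)$, including the proposed formula. Finally, we obtain a Verlinde formula for the ground state. For the quantum group of a simple Lie algebra it gives the exact degeneracy, which grows exponentially with the number of plaquettes.
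\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Levin--Wen (LW) model turns a spherical fusion category into an exactly solvable Hamiltonian on a triangulated surface. Its ground state is the vector space of the Turaev--Viro (TV) TQFT \cite{LW,Kir}. Geer, Lauda, Patureau-Mirand and Sussan \cite{GLPS1,GLPS2} extended this correspondence to non-semisimple categories, in which generic objects have quantum dimension zero. Their Hamiltonians are self-adjoint for an indefinite form, and their ground states belong to the modified TV theory of \cite{GPT,GP2}. In this article we show that their construction needs no auxiliary hypotheses, and we count its ground states.

\subsection{Hypotheses in the non-semisimple construction}
The input of \cite{GLPS2} is a relative Hermitian-premodular category. Such a category is graded by a group $\Gr$ and is semisimple outside a small set $\X$ of degrees. It contains a group $\Zt$ of invertible objects, whose double braiding with other objects is a bicharacter $\psi$. Theorems 4.14 and 5.5 of \cite{GLPS2} produce a relative Hermitian-spherical category, and then an LW model, under four conditions.
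\begin{enumerate}
\item[(H1)] The bicharacter $\psi$ has a bilinear unitary square root.
\item[(H2)] The objects of $\Zt$ braid trivially with each other.
\item[(H3)] The quotient by $\Zt$ has a weight function $\bb$ satisfying \eqref{eq:b} below.
\item[(H4)] The set $\X$ contains all elements of order $2$ or $3$.
\end{enumerate}

The serious condition is (H3), because $\bb$ defines the plaquette projectors. It has been an axiom of relative spherical categories since \cite{GPT}, and remains one in the recent treatment \cite[Definition 5.11]{CGHP}. When the objects are vector spaces, $\bb$ can be built from their dimensions \cite{GPT}. This method fails after a quotient by negligible morphisms, which is how the perturbative category $\DN$ of quantum $\mathfrak{sl}(m|n)$ is defined \cite{AGP}. For that category the existence of $\bb$, together with a candidate formula, is Conjecture 7.19 of \cite{GLPS2}. It was known for $\mathfrak{sl}(2|1)$ \cite{AG}.

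\subsection{Levin--Wen models without extra hypotheses}
Our first result shows that the axiom is redundant. It uses no braiding, modified trace or Hermitian structure, and $\Gr$ need not be abelian.

\begin{introthm}[Theorem \ref{T:FP}]
Every generically finitely semisimple pivotal category over $\C$, in the sense of Definition \ref{D:gss}, has exactly one positive weight function $\bb$.
\end{introthm}

The proof adapts the construction of Frobenius--Perron dimensions in fusion rings \cite[Section 3.3]{EGNO}. The difference is that there is no fusion ring here: the unit lies in a degree that is usually not semisimple, and only some products can be decomposed. Next we remove the other three conditions.

\begin{introthm}[Theorems \ref{T:sph} and \ref{T:LW}]
Every relative Hermitian-premodular category over $\C$ yields a relative Hermitian-spherical category. Every such spherical category with real $\bb$ yields a gapped, local, pseudo-Hermitian LW Hamiltonian, whose ground state is a modified TV space.
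\end{introthm}

This settles the existence part of the conjecture. The formula proposed in \cite{GLPS2} is not positive, so it requires a separate argument.

\begin{introthm}[Theorem \ref{T:conj}]
Conjecture 7.19 of \cite{GLPS2} holds, with the proposed formula, for all $m\ne n$ and all odd orders $r\ge m+n-1$ of the root of unity.
\end{introthm}

\subsection{Counting ground states}
By \cite{GLPS2} the ground state is an invariant of the surface, a cohomology class and one marked point in each plaquette. Its dimension is not computed there, and we know of no later computation.

\begin{introthm}[Theorems \ref{T:Ver} and \ref{T:Lie}]
If the input is relative Hermitian-modular and the objects of $\Zt$ have quantum dimension $1$, then the graded dimension of the ground state is the square of a Verlinde sum, up to an explicit factor. For the model attached to a simple Lie algebra with root system $\Delta$ and root lattice $L_R$, at a root of unity of odd order $r$, on a surface of genus $\gamma$ with $\nu$ plaquettes,
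\[
\dim\Ker H=|L_R/\Zt|^{2\gamma-2}\;r^{|\Delta|(2\gamma-2+\nu)}.
\]
\end{introthm}

Thus every additional plaquette multiplies the degeneracy by $r^{|\Delta|}$. For the usual LW model the degeneracy depends only on the genus. Related formulas are known for unitary string-net models \cite{RFSV} and for the non-semisimple surgery TQFT of $\mathfrak{sl}(2)$ \cite{BCGP}. The hypotheses of Theorem 4 exclude the superalgebra models, and we do not compute their degeneracy.

\subsection{Outline}
Section \ref{S:def} fixes the definitions. Section \ref{S:FP} constructs $\bb$. Sections \ref{S:sph} and \ref{S:LW} pass from premodular categories to spherical categories and then to Hamiltonians. Section \ref{S:Ver} proves the Verlinde formula, and Section \ref{S:ex} treats quantum groups and supergroups. Numbered references to \cite{GLPS2} follow its arXiv version.

\section{Generically semisimple categories}\label{S:def}

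\subsection{Definitions}
All categories are $\C$-linear and strictly monoidal, with $\End(\unit)=\C$. We often write $V$ for $\Id_V$, and $\U$ denotes the unit circle. A pivotal category has duality morphisms
\[
\ev_V\colon V^*\otimes V\to\unit,\quad \coev_V\colon\unit\to V\otimes V^*,\quad
\tev_V\colon V\otimes V^*\to\unit,\quad \tcoev_V\colon\unit\to V^*\otimes V,
\]
and hence partial traces $\ptr_L$ and $\ptr_R$.

Let $\Gr$ be a group. Let $\X\subset\Gr$ be stable under inversion and \emph{small}, meaning that finitely many left translates of $\X$ never cover $\Gr$. Elements outside $\X$ are \emph{generic}. A $\Gr$-grading is a decomposition $\cat=\bigoplus_g\cat_g$ compatible with tensor products and duals. Objects are taken to be homogeneous, and $|V|$ is the degree of $V$.

\begin{definition}\label{D:gss}
A $\Gr$-graded pivotal category is \emph{generically semisimple} if each generic $g$ has a non-empty set $I_g$ of objects of $\cat_g$ with the following properties.
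\begin{enumerate}
\item For $V,V'\in I_g$ one has $\dim\Hom(V,V')=\delta_{V,V'}$, and every object of $\cat_g$ is a finite direct sum of copies of elements of $I_g$.
\item For $V\in I_g$ the morphism $\ev_V$ is an epimorphism.
\end{enumerate}
It is \emph{generically finitely semisimple} if every $I_g$ is finite.
\end{definition}

Condition (2) is part of the definition of a relative premodular category in \cite{GLPS2}. It holds in abelian tensor categories and in the sharp categories of \cite{CGHP}.

Let $V$ be a generic simple object. Tensoring preserves epimorphisms, so $\ev_V\otimes W\colon V^*\otimes V\otimes W\to W$ is an epimorphism for every $W$. Hence
\begin{equation}\label{eq:nonzero}
W\neq0\implies V\otimes W\ne0.
\end{equation}
The object $V$ is projective, since epimorphisms in a semisimple degree split. Projective objects form a tensor ideal, so
\begin{equation}\label{eq:proj}
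W\text{ is projective}\iff \ev_V\otimes W\text{ has a section}.
\end{equation}

An \emph{m-trace} is a family of linear maps $\mt_P\colon\End(P)\to\C$, for $P$ projective, which is cyclic and satisfies $\mt_{P\otimes W}=\mt_P\circ\ptr_R$ and $\mt_{W\otimes P}=\mt_P\circ\ptr_L$. Put $\md(P)=\mt_P(\Id_P)$. By \eqref{eq:proj} every value of $\mt$ is a multiple of $\md(V^*)$. So a non-zero m-trace has $\md\neq0$ on all generic simple objects.

\subsection{Relative spherical and premodular categories}
Write $N_{VV'}^U=\dim\Hom(U,V\otimes V')$. A \emph{weight function} on a generically finitely semisimple category is a map $\bb$ from isomorphism classes of generic simple objects to $\C^*$ such that $\bb(V^*)=\bb(V)$ and
\begin{equation}\label{eq:b}
\bb(U)=\sum_{V\in I_g,\;V'\in I_h}\bb(V)\bb(V')N_{VV'}^U
\end{equation}
whenever $g,h,gh$ are generic and $U\in I_{gh}$. The category is \emph{relative spherical} if it has a non-zero m-trace and a weight function.

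Now let $\Gr$ and $\Zt$ be abelian groups, written additively. A \emph{relative premodular category} is a generically semisimple ribbon category $\M$, with braiding $c$ and a non-zero m-trace, together with objects $\sigma_k\in\M_0$ for $k\in\Zt$ such that:
\begin{enumerate}
\item $\sigma_0=\unit$, $\sigma_k\otimes\sigma_l=\sigma_{k+l}$, and $\sigma_k$ has trivial twist;
\item in each generic degree, $\Zt$ acts freely on the isomorphism classes of simple objects, with finitely many orbits;
\item $c_{\sigma_k,V}c_{V,\sigma_k}=\psi(|V|,k)\Id$ for a bicharacter $\psi\colon\Gr\times\Zt\to\C^*$.
\end{enumerate}
Put $\sS_{U,W}=\ptr_R(c_{U,W}c_{W,U})\in\End(W)$. The category is \emph{relative modular} \cite{DR} if there is $\zeta\in\C^*$ such that, for all generic $g$ and $t$,
\begin{equation}\label{eq:mod}
\sum_U\md(U)\,\sS_{U,V\otimes V'^*}=\delta_{V,V'}\,\frac{\zeta}{\md(V)}\,\coev_V\tev_V .
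\end{equation}
Here $U$ runs over representatives of the orbits of simple objects in degree $t$, and $V,V'$ are such representatives in degree $g$.

Any of these categories is \emph{Hermitian} if it has antilinear maps $\dagger\colon\Hom(V,W)\to\Hom(W,V)$ which are involutive, reverse composition, preserve tensor products, and satisfy
\[
\coev_V^\dagger=\tev_V,\qquad \ev_V^\dagger=\tcoev_V,\qquad \mt(f^\dagger)=\overline{\mt(f)}.
\]
In the braided case one also requires $c^\dagger=c^{-1}$. A morphism $f$ is \emph{unitary} if $f^\dagger=f^{-1}$.

\section{Frobenius--Perron dimensions and weight functions}\label{S:FP}

In this section $\cat$ is generically finitely semisimple, and $\Gr$ is any group, written multiplicatively. For generic $h$, let $K_h$ be the Euclidean space with orthonormal basis $I_h$. Tensoring with an object $X\in\cat_g$ defines matrices with non-negative entries
\[
L_X\colon K_h\to K_{gh},\qquad R_X\colon K_h\to K_{hg},
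\]
provided the source and target degrees are generic. The degree $g$ itself need not be generic. Left and right multiplications commute whenever both composites are defined. By duality, $L_{X^*}$ is the transpose of $L_X$, and $R_{X^*}$ is the transpose of $R_X$.

\subsection{Dimension functions}
\begin{definition}
A \emph{dimension function} is a map $\chi$ from isomorphism classes of generic simple objects to $\R^*$ such that $\chi(V^*)=\chi(V)$ and $\chi(V)\chi(V')=\sum_UN_{VV'}^U\chi(U)$ whenever $V\otimes V'$ has generic degree.
\end{definition}

The next lemma is the argument used in \cite{GPT} for dimensions of vector spaces.

\begin{lemma}\label{L:chi}
Let $\chi$ be a dimension function. Then $D=\sum_{V\in I_g}\chi(V)^2$ does not depend on the generic degree $g$, and $\bb=\chi/D$ is a weight function. If $\omega_g=\sum_{V\in I_g}\bb(V)V$ and $g,h,gh$ are generic, then
\begin{equation}\label{eq:omega}
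L_V\omega_h=\chi(V)\omega_{gh},\qquad R_{V'}\omega_g=\chi(V')\omega_{gh}\qquad(V\in I_g,\ V'\in I_h).
\end{equation}
\end{lemma}

\begin{proof}
Write $D_g>0$ for the sum. Since $N_{VV'}^U=N_{V^*U}^{V'}$, we have
\begin{equation}\label{eq:Frob}
\sum_{V'\in I_h}N_{VV'}^U\chi(V')=\chi(V)\chi(U).
\end{equation}
Multiplying by $\chi(U)$ and summing over $U$ gives $D_h=D_{gh}$. The mirror computation gives $D_g=D_{gh}$. Given generic $g$ and $g'$, smallness provides $h$ with $h,gh,g'h$ generic, so $D_g=D_h=D_{g'}$. Now \eqref{eq:Frob} and its mirror give \eqref{eq:omega}. Multiplying \eqref{eq:Frob} by $\chi(V)/D^2$ and summing over $V$ gives \eqref{eq:b}.
\end{proof}

\subsection{Existence and uniqueness}
We use the Perron--Frobenius theorem in the following form. A square matrix with positive entries has a unique non-negative eigenvector up to scalars. This vector is positive and its eigenvalue is simple, so it is an eigenvector of every commuting matrix.

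\begin{theorem}\label{T:FP}
The category $\cat$ has a positive dimension function $\FP$. The associated weight function
\[
\bb(V)=\FP(V)\Big/\sum_{V'\in I_{|V|}}\FP(V')^2
\]
is the only positive weight function on $\cat$.
\end{theorem}

\begin{proof}
For generic $h$, consider the commuting endomorphisms of $K_h$
\[
P_h=\sum_{U,V\in I_h}L_{U\otimes V^*},\qquad Q_h=\sum_{U,V\in I_h}R_{V^*\otimes U}.
\]
The coefficient of $U$ in $L_{U\otimes V^*}V$ is $\dim\End(U\otimes V^*)$. For $V\in I_h$ and any generic simple $U$, the coefficient of $U$ in $R_{V^*\otimes U}V$ is $\dim\End(V^*\otimes U)$. Both are positive by \eqref{eq:nonzero}. So $P_h$ and $Q_h$ have positive entries, and they share a positive eigenvector $x_h$ of norm one. It is an eigenvector of $L_Y$ and of $R_Y$ for every $Y$ of degree $1$, because these commute with $Q_h$ and $P_h$ respectively.

Let $X\in\cat_g$, and let $h$ and $gh$ be generic. The matrix $Q_{gh}$ is a sum of right multiplications by objects of degree $1$. These commute with $L_X$, so $Q_{gh}L_Xx_h$ is a multiple of $L_Xx_h$. As $L_Xx_h$ is non-negative, we get
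\[
L_Xx_h=\lambda_h(X)\,x_{gh},\qquad\lambda_h(X)\ge0 .
\]
In the same way, each right multiplication $K_h\to K_{h'}$ sends $x_h$ to a non-negative multiple of $x_{h'}$. Transposition gives $\lambda_{gh}(X^*)=\lambda_h(X)$. Hence $\lambda_h(X)^2=\lambda_h(X^*\otimes X)$.

We claim that $\lambda_h(X^*\otimes X)$ does not depend on the generic degree $h$. Take $V\in I_h$ and $U\in I_{h'}$. The matrix $R_{V^*\otimes U}\colon K_h\to K_{h'}$ is non-zero, so it sends $x_h$ to a positive multiple of $x_{h'}$. It commutes with $L_{X^*\otimes X}$, and the claim follows.

We may therefore define $\FP(X)=\lambda_h(X)$ for any $h$ with $h$ and $gh$ generic. This number is additive and invariant under duality. By \eqref{eq:nonzero} it is positive on generic simple objects. If $X'\in\cat_{g'}$, choose $h$ with $h$, $g'h$ and $gg'h$ generic. Then $L_{X\otimes X'}=L_XL_{X'}$ on $K_h$, so $\FP$ is multiplicative. Thus $\FP$ is a dimension function, and Lemma \ref{L:chi} gives $\bb$ and the vectors $\omega_g$.

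Let $\bb'$ be another positive weight function, and put $\omega'_g=\sum_{V\in I_g}\bb'(V)V$. Fix a generic $h$ and choose $g$ with $g$ and $gh$ generic. The matrix $L_{\omega'_g}\colon K_h\to K_{gh}$ has positive entries. Indeed, for $U\in I_{gh}$ and $V'\in I_h$ the non-zero object $U\otimes V'^*$ contains some $V\in I_g$. So $L_{\omega'_{g^{-1}}}L_{\omega'_g}$ has positive entries too. It has the eigenvector $\omega'_h$ by \eqref{eq:b}, and the eigenvector $\omega_h$ by \eqref{eq:omega}. Hence $\omega'_h=a_h\omega_h$ with $a_h>0$. Now \eqref{eq:b} gives $a_ga_h=a_{gh}$ and $a_{g^{-1}}a_{gh}=a_h$ whenever $g,h,gh$ are generic. Since $a_{g^{-1}}=a_g$, we conclude that $a_g=1$.
\end{proof}

\begin{remark}
Some restriction on the ground field is necessary. Over a field $\Bbbk$ of characteristic $p$, consider $\Z/p$-graded vector spaces, with $\Gr$ trivial. A weight function would be an idempotent of the local ring $\Bbbk[\Z/p]$ with no zero coefficient, and there is none.
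\end{remark}

\section{Relative Hermitian-spherical categories from premodular ones}\label{S:sph}

Let $\M$ be relative Hermitian-premodular. We make the objects $\sigma_k$ of quantum dimension $1$ isomorphic to $\unit$. This is a de-equivariantization in the sense of Brugui\`eres and M\"uger \cite{Bru,Mu}, and it extends \cite[Section 4.4]{GLPS2}.

\subsection{The quotient by translations}
\begin{lemma}\label{L:mu}
The set $\Zt_+=\{k:\qdim\sigma_k=1\}$ is a subgroup of index at most $2$ in $\Zt$. There are unitary isomorphisms $\mu_{k,l}\colon\sigma_k\otimes\sigma_l\to\sigma_{k+l}$, for $k,l\in\Zt_+$, which are associative and unital and satisfy $\mu_{l,k}c_{\sigma_k,\sigma_l}=\mu_{k,l}$.
\end{lemma}

\begin{proof}
Write $c_{\sigma_k,\sigma_l}=\beta(k,l)\Id$. By the hexagon identities and unitarity, $\beta$ is a $\U$-valued bicharacter. We have $\beta(k,l)\beta(l,k)=\psi(0,l)=1$, so $k\mapsto\beta(k,k)$ is a homomorphism to $\{\pm1\}$. The twist of $\sigma_k$ is $\beta(k,k)\qdim\sigma_k$, so the kernel is $\Zt_+$.

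On $\Zt_+$ the bicharacter $\beta$ is alternating. Since $\U$ is divisible, $H^2(\Zt_+,\U)\cong\Hom(\Lambda^2\Zt_+,\U)$, and the isomorphism sends a cocycle $\xi$ to $\xi(k,l)/\xi(l,k)$; see \cite[Section V.6]{Bro}. Choose a normalized cocycle $\xi$ mapping to $\beta$, and put $\mu_{k,l}=\xi(k,l)\Id$.
\end{proof}

Fix any bicharacter $\eta\colon\Gr\times\Zt_+\to\U$, for instance $\eta=1$. Put $\mathsf X_{V,k}=\eta(|V|,k)\,c_{V,\sigma_k}$.

\begin{definition}
The category $\cat=\M^{\Zt_+}$ has the objects of $\M$, and
\[
\Hom_\cat(V,W)=\bigoplus_{k\in\Zt_+}\Hom_\M(V,\sigma_k\otimes W).
\]
The summand indexed by $k$ is said to have \emph{level} $k$. If $f\colon V\to W$ has level $k$ and $f'$ has level $l$, their composite and their tensor product have level $k+l$. They are given in $\M$ by
\[
(\mu_{k,l}\otimes\Id)(\sigma_k\otimes f')f
\qquad\text{and}\qquad
(\mu_{k,l}\otimes\Id)(\sigma_k\otimes\mathsf X_{W,l}\otimes\Id)(f\otimes f').
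\]
\end{definition}

Under (H1) and (H2) we have $\Zt_+=\Zt$. The choice $\mu=\Id$, $\eta=\sqrt\psi^{\,-1}$ then gives the category of \cite[Definition 4.12]{GLPS2}.

\subsection{The spherical and Hermitian structures}
\begin{theorem}\label{T:sph}
The category $\cat=\M^{\Zt_+}$ is relative Hermitian-spherical, and has a unique positive weight function.
\end{theorem}

\begin{proof}
\emph{Monoidal structure.} Composition and tensor product are associative, because $\mu$ is associative and $\mathsf X_{V,k}$ is natural in $V$ and multiplicative in $V$ and $k$. By naturality of $\mathsf X$, the two sides of the interchange law differ by one crossing $c_{\sigma_k,\sigma_l}$. This crossing is absorbed by $\mu$, by Lemma \ref{L:mu}. So $\cat$ is monoidal, and $\M$ is its subcategory of morphisms of level zero.

Let $u_k\colon\sigma_k\to\unit$ be the morphism of level $k$ given by $\Id_{\sigma_k}$. Every morphism of level $k$ is uniquely of the form $(u_k\otimes\Id)f$ with $f$ in $\M$. Moreover,
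\begin{equation}\label{eq:u}
u_k\otimes u_l=u_{k+l}\mu_{k,l},\qquad V\otimes u_k=(u_k\otimes V)\mathsf X_{V,k}.
\end{equation}
In particular $u_k$ is invertible, with inverse $(u_{-k}\otimes\sigma_k)\mu_{-k,k}^{-1}$.

\emph{Pivotal structure.} We keep the duality morphisms of $\M$. It suffices to check that the two duals of $u_k$ agree. By \eqref{eq:u} they are $(u_k\otimes\Id)\coev_{\sigma_k}$ and $(u_k\otimes\Id)c_{\sigma_k^*,\sigma_k}\tcoev_{\sigma_k}$. These are equal because $\sigma_k$ has trivial twist.

\emph{Semisimplicity.} Since $\Zt$ acts freely, generic simple objects of $\M$ stay simple in $\cat$. Their isomorphism classes in $\cat$ are the $\Zt_+$-orbits, and there are finitely many in each degree. An epimorphism of $\M$ remains one in $\cat$, as one checks level by level. Let $f\in\Hom_\M(\unit,\sigma_k)$ with $k\ne0$, and let $V$ be generic and simple. Then $f\otimes V^*=0$, so $f\ev_V=0$ and $f=0$. Thus $\End_\cat(\unit)=\C$, and $\cat$ is generically finitely semisimple. Theorem \ref{T:FP} provides $\bb$.

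\emph{Dagger.} Call a morphism \emph{special} if it has the form $(u_k\otimes\Id)w$ with $w$ unitary in $\M$. Since $\mu$ and $\mathsf X$ are unitary, \eqref{eq:u} shows that special morphisms are closed under composition and tensor product. For $v$ special and $f$ in $\M$, put
\[
(vf)^\dagger=f^\dagger v^{-1},
\]
and extend antilinearly. This does not depend on the factorization, and it extends the dagger of $\M$. It preserves tensor products. It reverses composition because $f(u_k\otimes\Id)=(u_k\otimes\Id)(\sigma_k\otimes f)$. Therefore $(v^{-1})^\dagger=(v^\dagger)^{-1}=v$, and $\dagger$ is involutive. The conditions on duality morphisms are inherited from $\M$.

\emph{Trace.} If a morphism of $\M$ has a section in $\cat$, the level zero part of that section is again a section. So by \eqref{eq:proj} the two categories have the same projective objects. Define the trace of an endomorphism to be the trace in $\M$ of its level zero part. The partial trace properties and the identity $\mt(f^\dagger)=\overline{\mt(f)}$ are immediate.

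For cyclicity, let $f\colon V\to W$ and $f'\colon W\to V$ have levels $k$ and $-k$. Write $f=(u_k\otimes W)f_0$ and $f'=f'_0(u_k^{-1}\otimes W)$, with $f_0$ and $f'_0$ in $\M$. As $\sigma_k$ is invertible, $f_0f'_0=\sigma_k\otimes h$ for some $h\in\End_\M(W)$, and then $ff'=h$. Hence
\[
\mt_V(f'f)=\mt_V(f'_0f_0)=\mt_{\sigma_k\otimes W}(\sigma_k\otimes h)=\qdim(\sigma_k)\,\mt_W(h)=\mt_W(ff').\qedhere
\]
\end{proof}

\section{Levin--Wen models from relative Hermitian-spherical categories}\label{S:LW}

Let $\Sigma$ be a closed connected oriented surface with a simplicial triangulation. Let $\mathsf m$ be the set of vertices of the triangulation and $\Gamma$ the dual trivalent graph. The components of $\Sigma\setminus\Gamma$ are the \emph{plaquettes}. An \emph{admissible coloring} $\Phi$ is a $\Gr$-valued $1$-cocycle of the triangulation with generic values, viewed as a function on the oriented edges of $\Gamma$.

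\subsection{The Hamiltonian}
We use the following result as stated in \cite[Theorems 2.5, 2.6, 5.5 and 5.6]{GLPS2}. Let $\cat$ be relative Hermitian-spherical with real $\bb$, and assume (H4). For each admissible $\Phi$ there is a finite-dimensional space with a non-degenerate Hermitian form, and a Hamiltonian
\begin{equation}\label{eq:H}
H=\sum_p(1-B_p)+\sum_v(1-Q_v).
\end{equation}
The $B_p$ and $Q_v$ are commuting self-adjoint projectors, supported at the plaquettes and at the vertices of $\Gamma$. Moreover $\Ker H\cong TV_\cat(\Sigma,\mathsf m,[\Phi])$.

Condition (H4) serves to choose symmetric bases of multiplicity spaces. As in \cite{BW}, ordering the vertices makes such symmetry unnecessary. The ordering can be recorded in the grading.

Let $\widehat\cat$ have objects $(V,j)$, with $V\in\cat$ and $j\in\Z$. The morphisms $(V,j)\to(W,j')$ are those of $\cat$ if $j=j'$, and zero otherwise. Integers add under tensor product. The duality, dagger, m-trace and weight function are those of $\cat$.

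\begin{theorem}\label{T:LW}
Let $\cat$ be any relative Hermitian-spherical category with real $\bb$. Then $\widehat\cat$ is relative Hermitian-spherical and satisfies (H4). Every admissible coloring $\Phi$ for $\cat$ gives a Hamiltonian \eqref{eq:H} with the properties above, and
\[
\Ker H\cong TV_{\widehat\cat}\big(\Sigma,\mathsf m,([\Phi],0)\big).
\]
In particular, every relative Hermitian-premodular category gives such a Hamiltonian.
\end{theorem}

\begin{proof}
Grade $\widehat\cat$ by $\Gr\times\Z$, with singular set $\widehat\X=(\X\times\Z)\cup(\Gr\times\{0\})$. This set is symmetric and contains every element of finite order. Its translates by $(g_1,j_1),\dots,(g_s,j_s)$ miss $(g,j)$ as soon as $g\notin\bigcup_i(g_i+\X)$ and $j\notin\{j_1,\dots,j_s\}$. So it is small. The other axioms are inherited from $\cat$.

Choose an injection $o\colon\mathsf m\to\Z$. Its coboundary $\delta o$ is nowhere zero, so $(\Phi,\delta o)$ is admissible, with class $([\Phi],0)$. Apply the quoted result to it. The last assertion follows from Theorem \ref{T:sph}.
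\end{proof}

\subsection{Plaquette operators without bases}\label{SS:plaq}
Orient the edges of $\Gamma$. A \emph{state} $s$ assigns an object $s(e)\in I_{\Phi(e)}$ to each edge $e$. Draw each vertex $v$ as a coupon with three legs. A leg is colored by $s(e)$ if $e$ points away from $v$, and by $s(e)^*$ otherwise. Let $W_v$ be the tensor product of the three colors. The common fixed space of the $Q_v$ is
\[
\HH_0=\bigoplus_s\bigotimes_v\Hom_\cat(\unit,W_v).
\]

Given an object $X_p\in\cat_0$ for each plaquette, define an operator $B(X)$ on $\HH_0$ as follows. Draw a loop colored by $X_p$ inside each plaquette $p$. Along an edge $e$, with $p$ on its left and $p'$ on its right, one now sees the object $X_p\otimes s(e)\otimes X_{p'}^*$ of generic degree $\Phi(e)$. Insert a decomposition
\begin{equation}\label{eq:res}
\Id_{X_p\otimes s(e)\otimes X_{p'}^*}=\sum_a\iota_a\pi_a
\end{equation}
into simple objects of $I_{\Phi(e)}$, where $\pi_a\iota_b=\delta_{ab}\Id$. Then evaluate the diagram in a disc around each vertex. The result does not depend on the decomposition.

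The operators $B_p^s$ of \cite[Section 2.4]{GLPS2} are this operation for a single simple loop, written in bases. Their factors $\md(j')$ come from \eqref{eq:res}, and their $6j$ symbols come from the discs. By definition $B_p$ is the composite of two such loops, of generic degrees $h$ and $-h$, each averaged with the weights $\bb$. It does not depend on $h$. Fusing loops one at a time is one way to choose \eqref{eq:res}. So on $\HH_0$,
\begin{equation}\label{eq:Bp}
B_p=\sum_{V\in I_h,\;V'\in I_{-h}}\bb(V)\bb(V')\,B(X),\qquad X_p=V\otimes V',\quad X_{p'}=\unit\ \ (p'\ne p).
\end{equation}
A product of distinct $B_p$ is given by the same formula, with a sum for each plaquette involved.

The integers in $\widehat\cat$ play no role in this description. Hence, on $\HH_0$, the model of Theorem \ref{T:LW} does not depend on $o$, and it agrees with that of \cite{GLPS2} when (H4) holds.

\section{A Verlinde formula for the ground state}\label{S:Ver}

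In this section $\M$ is relative Hermitian-modular with $\Zt_+=\Zt$. We put $\cat=\M^\Zt$ and take $\bb=\chi/D$ for a dimension function $\chi$. The sets $I_g$ refer to $\cat$, so they represent the $\Zt$-orbits in $\M$. The surface has genus $\gamma$ and $\nu$ plaquettes. Put
\[
\ee=2\gamma-2+\nu,
\]
which is the number of edges of $\Gamma$ minus its number of vertices.

\subsection{The formula}
The space $\HH_0$ is $\Zt$-graded by total level. In \eqref{eq:res} we can take $\iota_a$ and $\pi_a$ of opposite levels, so $B(X)$ preserves this grading. Fix a generic $t\in\Gr$. On any space graded by level, let $\phi$ act on level $k$ by $\psi(t,k)^{-1}$. For $U,U'\in I_t$ and $X\in\cat_0$, put
\[
\sM_{U,U'}(X)=\Hom_\cat(U',X\otimes U),\qquad \sw_{U,U'}=\md(U)\md(U')/\zeta .
\]

\begin{theorem}\label{T:Ver}
For every admissible $\Phi$ and every generic $t$,
\begin{equation}\label{eq:trace}
\tr\big(\phi B(X)\big)=\sum_{U,U'\in I_t}\sw_{U,U'}^{-\ee}\prod_p\dim\sM_{U,U'}(X_p).
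\end{equation}
Consequently,
\begin{equation}\label{eq:Ver}
\sum_{k\in\Zt}\psi(t,k)^{-1}\dim(\Ker H)_k=\frac{\zeta^{\ee}}{D^\nu}\Big(\sum_{U\in I_t}\frac{\chi(U)^\nu}{\md(U)^{\ee}}\Big)^2 .
\end{equation}
\end{theorem}

We first write the trace as a two-dimensional state sum of the kind introduced in \cite{FHK}, based on a version of Ocneanu's tube algebra. We then use modularity to split this sum into matrix blocks.

\subsection{The trace as a state sum}
For $X,X'\in\cat_0$ and any object $V$, put $\sT(X,V,X')=\Hom_\cat(X\otimes V,V\otimes X')$. If $\alpha\in\sT(X,V,X')$ and $\beta\in\sT(X',V',X'')$, put
\[
\alpha*\beta=(V\otimes\beta)(\alpha\otimes V')\in\sT(X,V\otimes V',X'').
\]
Call $W$ \emph{balanced} if it is the tensor product of two objects of opposite generic degrees. Every $W_v$ is balanced. For $W$ balanced and $\alpha\in\sT(X,W,X)$, define an operator $A_\alpha$ on $\Hom_\cat(\unit,W)$ and a scalar $\varepsilon(\alpha)$ by
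\[
A_\alpha y=\ptr_R\big(\alpha(X\otimes y)\big),\qquad\varepsilon(\alpha)=\tr(\phi A_\alpha).
\]
Here the partial trace closes the strand $X$.

Consider an edge of degree $g$, and put $X=X_p$ and $X'=X_{p'}$. Only the terms of \eqref{eq:res} that preserve its color $V$ contribute to the trace. Bending strands turns such a $\pi_a$ into an element $\alpha_a\in\sT(X,V,X')$ at the tail of the edge. It turns $\iota_a^*$ into an element $\alpha^a\in\sT(X',V^*,X)$ at the head. As $V$ varies, these elements form bases of
\[
\sT_g=\bigoplus_{V\in I_g}\sT(X,V,X')\qquad\text{and}\qquad\sT_g^\vee=\bigoplus_{V\in I_g}\sT(X',V^*,X).
\]
These bases are dual:
\begin{equation}\label{eq:dual}
\varepsilon(\alpha_a*\alpha^b)=\delta_{ab}.
\end{equation}
Indeed, $\Hom_\cat(\unit,V\otimes V'^*)$ is zero for distinct $V,V'\in I_g$. For $V=V'$ it is spanned by $\coev_V$, which has level zero and is sent by $A_{\alpha_a*\alpha^b}$ to $(\pi_a\iota_b\otimes V^*)\coev_V$.

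If the three legs of a vertex $v$ carry $\alpha_{v,1},\alpha_{v,2},\alpha_{v,3}$, the disc around $v$ acts by $A_{\alpha_{v,1}*\alpha_{v,2}*\alpha_{v,3}}$. Therefore
\begin{equation}\label{eq:sum}
\tr\big(\phi B(X)\big)=\sum\prod_v\varepsilon(\alpha_{v,1}*\alpha_{v,2}*\alpha_{v,3}),
\end{equation}
where the sum is over the choice of a pair $(\alpha_a,\alpha^a)$ for every edge.

\subsection{Matrix blocks}
The braiding of $\M$ is not natural on $\cat$, but two weaker facts hold. First, if $W$ has degree $0$, then $c_{W,-}$ and $c_{-,W}$ are natural for all morphisms of $\cat$. It suffices to check this on $u_k$, where it follows from \eqref{eq:u} and $\eta(0,k)=\psi(0,k)=1$. Second, if $U\in I_t$ and $f\colon W'\to W$ has level $k$, then
\begin{equation}\label{eq:twist}
\sS_{U,W}\,f=\psi(t,k)^{-1}f\,\sS_{U,W'}.
\end{equation}
This follows from naturality in $\M$ and the identity $\sS_{U,\sigma_k\otimes W}=\psi(t,k)\,\sigma_k\otimes\sS_{U,W}$.

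For $\alpha\in\sT(X,V,X')$, define $\rho_{U,U'}(\alpha)\colon\sM_{U,U'}(X)\to\sM_{U,U'}(X')$ by
\[
\rho_{U,U'}(\alpha)h=\ptr_L\big[(\alpha\otimes U)(X\otimes c_{U,V})(h\otimes V)\,c_{V,U'}\big],
\]
where the partial trace closes $V$. The hexagon identities and the interchange law give
\begin{equation}\label{eq:rep}
\rho_{U,U'}(\alpha*\beta)=\rho_{U,U'}(\beta)\,\rho_{U,U'}(\alpha).
\end{equation}
Naturality of $c$ is not needed for this.

\begin{lemma}\label{L:vertex}
If $W$ is balanced and $\alpha\in\sT(X,W,X)$, then
\[
\varepsilon(\alpha)=\sum_{U,U'\in I_t}\sw_{U,U'}\tr\rho_{U,U'}(\alpha).
\]
\end{lemma}

\begin{proof}
Since $W$ has degree $0$, we can move $h$ through $c_{W,U'}$. So $\rho_{U,U'}(\alpha)h=\Psi_Uh$, where
\[
\Psi_U=\ptr_L\big[(\alpha\otimes U)(X\otimes c_{U,W}c_{W,U})(c_{W,X}\otimes U)\big]\in\End_\cat(X\otimes U).
\]
The object $X\otimes U$ is semisimple, so $\sum_{U'}\md(U')\tr\rho_{U,U'}(\alpha)=\mt_{X\otimes U}(\Psi_U)$. By the two partial trace properties, the right side of the lemma equals
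\begin{equation}\label{eq:rhs}
\zeta^{-1}\,\mt_{W\otimes X}\big[\alpha\,(X\otimes\sS_W)\,c_{W,X}\big],\qquad \sS_W=\sum_{U\in I_t}\md(U)\sS_{U,W}.
\end{equation}

Decompose $W$ in $\cat$ into objects $V_j\otimes V_j'^*$, where $V_j,V'_j$ lie in one set $I_g$. Choose the inclusions $i_j$ and projections $p_j$ of opposite levels. For the indices with $V_j=V'_j$, put
\[
y_j=i_j\coev_{V_j},\qquad y^j=\md(V_j)^{-1}\tev_{V_j}\,p_j.
\]
The $y_j$ form a basis of $\Hom_\cat(\unit,W)$, and $\mt_W(y_jy^{l})=\delta_{jl}$. Equations \eqref{eq:mod} and \eqref{eq:twist} give $\sS_W=\zeta\sum_j(\phi y_j)y^j$. Since $X$ has degree $0$, we have $(X\otimes y^j)c_{W,X}=y^j\otimes X$. So \eqref{eq:rhs} equals
\[
\sum_j\mt_{W\otimes X}\big[\alpha(X\otimes\phi y_j)(y^j\otimes X)\big]=\sum_j\mt_W\big[(A_\alpha\phi y_j)\,y^j\big]=\tr(A_\alpha\phi).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:edge}
For every generic $g$, the map
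\[
\rho=\bigoplus\rho_{U,U'}\colon\sT_g\to\bigoplus_{U,U'\in I_t}\Hom_\C\big(\sM_{U,U'}(X),\sM_{U,U'}(X')\big)
\]
is an isomorphism. The same holds for $\sT_g^\vee$, with $X$ and $X'$ exchanged.
\end{lemma}

\begin{proof}
By \eqref{eq:rep} and Lemma \ref{L:vertex}, the non-degenerate pairing \eqref{eq:dual} factors through the two maps $\rho$. So both are injective. Each target has dimension
\[
\sum_{U\in I_t}\dim\Hom_\cat(X\otimes U,X'\otimes U)=\dim\sT_t,
\]
because $X'\otimes U\cong U\otimes X'$. Thus $\dim\sT_g\le\dim\sT_t$. This holds for all generic $g$ and $t$, so exchanging them gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Ver}]
By Lemmas \ref{L:vertex} and \ref{L:edge}, the families $\rho(\alpha_a)$ and $\rho(\alpha^a)$ are dual bases for the pairing $\sum\sw_{U,U'}\tr$. Hence
\[
\sum_a\rho(\alpha_a)\otimes\rho(\alpha^a)=\sum_{U,U'}\sw_{U,U'}^{-1}\sum_{i,j}E_{ji}\otimes E_{ij}.
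\]
Here $i$ and $j$ index bases of $\sM_{U,U'}(X)$ and $\sM_{U,U'}(X')$, and the $E$'s are matrix units.

Substitute this identity at every edge of \eqref{eq:sum}, and use Lemma \ref{L:vertex} and \eqref{eq:rep} at every vertex. Since $\Gamma$ is connected, a non-zero term has the same pair $(U,U')$ everywhere. Each vertex contributes $\sw_{U,U'}$ and each edge contributes $\sw_{U,U'}^{-1}$. The matrix indices sit in the corners of the plaquettes, and an edge identifies the two indices on each of its sides. One free index remains for each plaquette $p$, and it takes $\dim\sM_{U,U'}(X_p)$ values. This proves \eqref{eq:trace}.

The space $\Ker H$ is the image of the projector $\prod_pB_p$ on $\HH_0$. In \eqref{eq:Bp}, choose $h$ so that $t-h$ is also generic. By \eqref{eq:omega} and \eqref{eq:b}, each $B_p$ contributes the factor
\begin{equation}\label{eq:factor}
\sum_{V,V'}\bb(V)\bb(V')\dim\Hom_\cat(U',V\otimes V'\otimes U)=\frac{\chi(U)\chi(U')}{D}
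\end{equation}
to \eqref{eq:trace}. The sum over $U$ and $U'$ now factors, which gives \eqref{eq:Ver}.
\end{proof}

\begin{corollary}
The number $\dim\Ker H$ is determined by \eqref{eq:Ver}. In particular it does not depend on $\Phi$, $\mu$ or $\eta$.
\end{corollary}

\begin{proof}
The left side of \eqref{eq:Ver} is a finite linear combination of characters of $\Gr$, and $\dim\Ker H$ is its value at $t=0$. So it suffices to show that such a combination $f$ is zero if it vanishes outside $\X$. If $f\neq0$, linear independence of characters shows that some combination $\sum_ia_if(t+g_i)$ of its translates is a single character. By smallness this character vanishes at some $t$, which is impossible.
\end{proof}

\section{Examples from quantum groups and supergroups}\label{S:ex}

Let $r\geq3$ be odd and put $q^x=e^{2\pi ix/r}$. We use the unrolled quantum groups and the conventions of \cite[Section 7]{GLPS2}. The pivot acts on weight $\mu$ by $q^{\brk{\pi,\mu}}$, where $\pi=2\rho-2r\rho_0$, and $\rho_0=\rho$ for a Lie algebra.

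We need the standard evaluation of the open Hopf link; compare \cite{GP1}. For $f\in\End(M)$, put
\[
\sS_{f,W}=\ptr_R\big((W\otimes f)c_{M,W}c_{W,M}\big).
\]
If $v\in W$ has weight $\lambda$ and is killed by all raising operators, then
\begin{equation}\label{eq:Hopf}
\sS_{f,W}\,v=\sum_\mu q^{\brk{2\lambda+\pi,\mu}}\str(f|_{M_\mu})\;v .
\end{equation}
Indeed, the first $R$-matrix acts on $v\otimes M_\mu$ by $q^{\brk{\lambda,\mu}}$. The non-diagonal terms of the second change the weight in $M$, so they do not contribute to the partial trace.

If $W$ is simple, write $\sS_{M,W}=s(M,W)\Id_W$. For generic simple $V$ and $W$, the axioms of an m-trace give
\begin{equation}\label{eq:sym}
\md(W)\,s(V,W)=\md(V)\,s(W,V).
\end{equation}

\subsection{Simple Lie algebras}
Let $\mathfrak g$ be a simple complex Lie algebra, with $3\nmid r$ if $\mathfrak g=G_2$. By \cite{DGP} and \cite[Theorems 7.7 and 7.8]{GLPS2}, its Hermitian weight modules give a relative Hermitian-modular category with the following data.
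\begin{itemize}
\item The grading group is $\Gr=\mathfrak h^*_\R/L_R$, and generic degrees are dense.
\item The translation group is $\Zt=\{k\in L_R:\brk{k,L_R}\subset r\Z\}$, and $\psi(t,k)=q^{2\brk{t,k}}$. Each $\sigma_k$ has quantum dimension $1$.
\item The simple modules of generic degree $t$ are the modules $V_\lambda$, for $\lambda\in t$, with highest weight $\lambda+(r-1)\rho$ and character $e^{\lambda+(r-1)\rho}\prod_{\alpha\in\Delta^+}\sum_{j=0}^{r-1}e^{-j\alpha}$.
\end{itemize}
Put $\ell=|L_R/\Zt|$. The model of \cite{GLPS2} uses $\chi=r^{|\Delta^+|}$, so $D=\ell\,r^{|\Delta|}$.

\begin{theorem}\label{T:Lie}
For every admissible coloring,
\[
\dim\Ker H=\ell^{2\gamma-2}\,r^{|\Delta|(2\gamma-2+\nu)}.
\]
On $\HH_0$, the eigenvalue $j$ of $H$ has multiplicity $\binom{\nu}{j}(\ell-1)^j\dim\Ker H$.
\end{theorem}

\begin{proof}
Define the continuous real function
\[
P(\lambda)=\prod_{\alpha\in\Delta^+}\sum_{j=0}^{r-1}q^{(r-1-2j)\brk{\lambda,\alpha}}.
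\]
By \eqref{eq:Hopf}, $s(V_\mu,V_\lambda)=q^{2\brk{\lambda,\mu}}P(\lambda)$. For generic $\lambda$ no $2\brk{\lambda,\alpha}$ is an integer, so $P(\lambda)\neq0$. By \eqref{eq:sym}, the product $\md(V_\lambda)P(\lambda)$ is constant. Rescaling $\mt$ does not change \eqref{eq:trace}, so we may take $\md(V_\lambda)=1/P(\lambda)$. Taking the m-trace of \eqref{eq:mod} with $V=V'$ gives
\[
\zeta=\sum_{\lambda\in t/\Zt}\md(V_\lambda)^2\,s(V\otimes V^*,V_\lambda)=\ell,
\]
because $s(V\otimes V^*,V_\lambda)=P(\lambda)^2$.

Let $S$ be a set of plaquettes, and apply \eqref{eq:trace} to $\prod_{p\in S}B_p$. By \eqref{eq:factor}, a plaquette in $S$ contributes $1/\ell$. A plaquette outside $S$ contributes $\delta_{U,U'}$. Hence
\[
\tr\Big(\phi\prod_{p\in S}B_p\Big)=\ell^{\ee-|S|}\sum_{\lambda,\lambda'\in t/\Zt}P(\lambda)^{\ee}P(\lambda')^{\ee}\,\delta_{\lambda,\lambda'}^{\,\nu-|S|},
\]
where $0^0=1$. Both sides extend continuously in $t$, so we may let $t$ tend to $0$. For $\lambda\in L_R$, we have $P(\lambda)=r^{|\Delta^+|}$ if $\lambda\in\Zt$, and $P(\lambda)=0$ otherwise. Since $\ee>0$, we obtain
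\[
\tr\prod_{p\in S}B_p=\ell^{\ee-|S|}\,r^{|\Delta|\ee}.
\]
Taking all plaquettes gives $\dim\Ker H$. By inclusion--exclusion, the subspace on which $B_p$ vanishes for exactly $j$ prescribed plaquettes has dimension $(\ell-1)^j\dim\Ker H$.
\end{proof}

\subsection{Perturbative modules over quantum $\mathfrak{sl}(m|n)$}
Let $m\ne n$ and $r\ge m+n-1$. Let $\alpha_m$ be the odd simple root, and $w_m$ the fundamental weight with $\brk{w_m,\alpha_i}=\delta_{im}$. Then
\[
\rho=\rho_0-\tfrac{n-m}{2}w_m,\qquad\brk{\rho_0,w_m}=0.
\]
A module is \emph{perturbative} if its weights satisfy $\mu(H_i)\in\Z$ for $i\ne m$. For such weights $\brk{2\rho_0,\mu}\in\Z$, so $\pi$ may be replaced by $2\rho$ in \eqref{eq:Hopf}.

We use the following facts from \cite{AGP}; see also \cite[Section 7.2]{GLPS2}.
\begin{itemize}
\item The category $\DN$ is the quotient of a full ribbon subcategory of perturbative modules by the tensor ideal of negligible morphisms. It is relative premodular.
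\item The degree of a module is the scalar $e^{2\pi i\mu(H_m)}$, where $\mu$ is any of its weights. The singular degrees are $\pm1$.
\item The group $\Zt_+$, written $\Zt_0$ in \cite{GLPS2}, consists of even one-dimensional modules whose weights are multiples of $w_m$.
\item For real $z\notin\frac12\Z$, the simple module $W_z$ of highest weight $zw_m$ is a non-zero object of $\DN$. Its supercharacter is $e^{zw_m}\prod_{\alpha\in\Delta_1^+}(1-e^{-\alpha})$, where $\Delta_1^+$ is the set of odd positive roots.
\end{itemize}
Put $\cat=((\DN)^{\mathrm{Herm}})^{\Zt_0}$. By \cite[Section 7.2]{GLPS2}, it satisfies all the axioms of a relative Hermitian-spherical category, except possibly the existence of $\bb$. Its generic simple objects correspond to the $\Zt_0$-orbits of those of $\DN$.

Theorem \ref{T:FP} already gives a weight function on $\cat$. The candidate of \cite[Conjecture 7.19]{GLPS2} is built from
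\[
\oq(M)=\tr_M(K_{2\rho_0})=\sum_\mu q^{\brk{2\rho_0,\mu}}\dim M_\mu,
\]
which is an ordinary trace and not a supertrace. We show that it is nevertheless the value of a Hopf link in $\DN$.

Let $\kappa_M$ act on a vector of weight $\mu$ and parity $p$ by $(-1)^pe^{\pi i\brk{w_m,\mu}}$. Since $\brk{w_m,\alpha_i}=\delta_{im}$, it commutes with all generators of the quantum supergroup. So $\kappa$ is a natural automorphism of the identity functor, and $(\kappa_M)^*=\kappa_{M^*}^{-1}$. Put
\[
z_\pm=\frac{n-m}{2}\pm\frac r4,\qquad W=W_{z_+}.
\]
Since $r$ is odd, $z_+\notin\frac12\Z$. The simple module $W^*$ has highest weight $z_-w_m$.

\begin{lemma}\label{L:oq}
For every perturbative module $M$,
\[
\sS_{\kappa_M^{-1},W}=\oq(M)\Id_W,\qquad \sS_{\kappa_M,W^*}=\oq(M)\Id_{W^*}.
\]
\end{lemma}

\begin{proof}
We have $2z_\pm w_m+2\rho=2\rho_0\pm\frac r2w_m$. So for the highest weight $z_\pm w_m$, the scalar in \eqref{eq:Hopf} is $\tr_M(f\kappa_M^{\pm1}K_{2\rho_0})$. Take $f=\kappa_M^{\mp1}$.
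\end{proof}

\begin{theorem}\label{T:conj}
The map $\oq$ is a dimension function on $\cat$. Hence
\[
\bb(V)=\oq(V)\Big/\sum_{V'\in I_{|V|}}\oq(V')^2
\]
is a real weight function. With it, $\cat$ is relative Hermitian-spherical and gives a pseudo-Hermitian LW model.
\end{theorem}

\begin{proof}
The first identity of Lemma \ref{L:oq} remains true in $\DN$, where $\Id_W\neq0$. Its left side is built from the ribbon structure and the natural automorphism $\kappa$. It is therefore invariant under isomorphisms of $\DN$ and additive over direct sums in $\DN$. So the same is true of $\oq$.

The function $\oq$ is multiplicative because $K_{2\rho_0}$ is group-like. It equals $1$ on $\Zt_0$ because $\brk{\rho_0,w_m}=0$. It thus descends to $\cat$ and respects the fusion rules.

Rotating the diagram of $\sS_{\kappa_M,W^*}$ by a half turn gives that of $\sS_{(\kappa_M)^*,W}$. By Lemma \ref{L:oq}, $\oq(M)=\oq(M^*)$. On the other hand $\oq(M^*)=\overline{\oq(M)}$, since the eigenvalues of $K_{2\rho_0}$ are roots of unity. So $\oq$ is real and invariant under duality.

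It remains to show that $\oq(V)\ne0$ when $V$ is a generic simple object of $\DN$. In $\DN$ the automorphism $\kappa_V$ is a non-zero scalar, so $\oq(V)$ is a non-zero multiple of $s(V,W)$. By \eqref{eq:sym} it suffices to prove that $\sS_{W,V}$ is an automorphism of the module $V$.

If it were not, its kernel would be a non-zero submodule. That submodule would contain a vector of some weight $\lambda$ killed by all raising operators. By \eqref{eq:Hopf}, $\sS_{W,V}$ acts on this vector by
\[
q^{2\brk{\lambda+\rho,\,z_+w_m}}\prod_{\alpha\in\Delta_1^+}\big(1-q^{-2\brk{\lambda+\rho,\alpha}}\big).
\]
Each odd positive root is the sum of $\alpha_m$ and some even simple roots. So $2\brk{\lambda+\rho,\alpha}\in2\lambda(H_m)+\Z$. This is not an integer, since $V$ has generic degree. Hence no factor vanishes, a contradiction.

The remaining statements follow from Lemma \ref{L:chi} and Theorem \ref{T:LW}.
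\end{proof}

\begin{remark}
For $\mathfrak{sl}(2|1)$ the generic simple objects have $\oq=(2+q+q^{-1})[j+1]$, with $0\le j\le r-2$. This takes both signs. So Theorems \ref{T:FP} and \ref{T:conj} give different weight functions, and positivity cannot be dropped from the uniqueness statement of Theorem \ref{T:FP}.
\end{remark}

\end{document}
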